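\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CF}{\mathit{CF}}

\begin{document}

\title{\textbf{Unknottedness of clean Lagrangian intersections\\ via an action filtration}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asplund and Li showed that an unknotted circle of clean intersection between two Lagrangian $3$-spheres cannot be made knotted by a nearby Hamiltonian isotopy. We give a short proof whose only symplectic input is the Floer homology of closed exact Lagrangians with local coefficients. The two spheres can be pushed off their union so that each meets it in the same two points. Filtering by action gives two exact sequences, and a comparison of degrees reduces the theorem to known results on Dehn surgery.
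\end{abstract}

\section{Introduction}

\subsection{Summary of results}

Let $Q_0$ and $Q_1$ be Lagrangian spheres in a symplectic $6$-manifold that meet cleanly along a circle. Following Asplund--Li \cite{AL}, we call a Hamiltonian isotopy \emph{nearby} when its support lies in a Stein neighborhood of $Q_0\cup Q_1$. As in \cite{AL}, this means a neighborhood modeled on the plumbing of $T^*Q_0$ and $T^*Q_1$. This paper gives a new proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{AL}}]\label{thm:nearby}
Assume that $Q_0\cap Q_1$ is unknotted in both spheres, and let $\psi$ be the time-one map of a nearby Hamiltonian isotopy. If $Q_0$ and $\psi(Q_1)$ meet cleanly along a circle, then this circle is unknotted in $Q_0$ and in $\psi(Q_1)$.
\end{theorem}

Whether the knot type of such an intersection can change is a question of Smith \cite[Question 1.5]{GP}. The plumbings of two spheres along unknots form a sequence of Liouville manifolds $W_k$, $k\geq0$, recalled in Section~\ref{sec:plumbing}. A nearby isotopy extends by the identity to one of them, so Theorem~\ref{thm:nearby} is a special case of the next statement.

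\begin{theorem}[{\cite[Theorem 1.3]{AL}}]\label{thm:main}
Fix $k\geq0$. For $i=0,1$, let $Q_i'\subset W_k$ be Hamiltonian isotopic to the core sphere $Q_i$. If $Q_0'$ and $Q_1'$ meet cleanly along a circle $Z'$, then $Z'$ is unknotted in both of them.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The case $k=0$ is due to Smith--Wemyss \cite[Proposition 4.10]{SW}, and the case $k=1$ to Ganatra--Pomerleano \cite[Proposition 6.29]{GP}. These proofs and the one in \cite{AL} use variants of dilations in symplectic cohomology.
\item Okamoto \cite{Ok} and Asano--Okamoto \cite{AO} treat the parallel problem for conormal bundles of knots in $T^*\R^3$, using Legendrian contact homology and microlocal sheaves respectively.
\end{enumerate}
\end{remark}

\subsection{Outline of the proof of the main result}

A height function on $S^3$ can be chosen so that both it and its restriction to a great circle have just two critical points. We use it to move $Q_0$ and $Q_1$ to spheres that meet $Q_0\cup Q_1$ in two points and coincide near those points. The Liouville flow brings any closed exact Lagrangian close to $Q_0\cup Q_1$. Its Floer complexes with the two displaced spheres are then built from the same two pieces, stacked in opposite orders. This gives two exact sequences (Proposition~\ref{prop:sequences}).

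We apply them to the Lagrangian surgery $K$ of $Q_0'$ and $Q_1'$, which is obtained by gluing the two knot exteriors $E_0$ and $E_1$. Its Floer homologies with the spheres are $H_*(E_0,\partial E_0)$ and $H_*(E_1)$. For degree reasons, the exact sequences force
\[
H_1(E_0,\partial E_0;\E)=0
\]
for every local system $\E$ on $K$, and even for every local system on a certain circle bundle over $K$. Suppose that $Z'$ is knotted in $Q_0'$. One choice of $\E$ shows that $K$ is a Dehn surgery on this knot with cyclic fundamental group, so the knot is fibered by theorems of Perelman, Gabai and Ni. A second choice shows that the fiber is a disk, a contradiction.

Several of these ideas are borrowed. The strategy of studying $K$ comes from \cite{GP,SW,AL}. Shrinking a Lagrangian so that its Floer generators cluster at critical points is Kragh's method for cotangent bundles \cite{Kr}, which builds on Fukaya--Seidel--Smith \cite{FSS}. Arguments with extreme degrees appear in \cite{Se,FSS,AS}, and local systems of infinite rank in \cite{Da,Ab}. The ingredients added here are the matching pair of displaced spheres and the resulting vanishing theorem.

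\subsection*{Conventions}
Floer homology is taken over $\F=\Z/2$, and local systems are systems of $\F$-vector spaces of any dimension. We use the homological grading of \cite[Section 2]{Kr} and write $\omega=-d\theta$. Lagrangians in $W_k$ are closed, connected, exact and graded \cite{Se}, and $f_L$ denotes a primitive of $\theta|_L$. Gradings and local systems are carried along isotopies.

\subsection*{Outline}
Section~\ref{sec:floer} establishes the exact sequences. Section~\ref{sec:unknot} applies them to the surgery and proves Theorem~\ref{thm:main}.

\section{Floer homology in double bubble plumbings}\label{sec:floer}

Sections~\ref{sec:plumbing} and~\ref{sec:setup} collect standard material. The main construction is in Section~\ref{sec:sequences}.

\subsection{Double bubble plumbings}\label{sec:plumbing}

Suppose that Lagrangian $3$-spheres $Q_0,Q_1$ meet cleanly along a circle $Z$, knotted or not. Then their union has a plumbing neighborhood \cite[Section 2.1]{SW}. It consists of cotangent neighborhoods of the two spheres, in each of which the other sphere is the conormal bundle of $Z$. They overlap in a chart $N\subset T^*S^1\times\C^2$ around $Z$, with coordinates $(\phi,\tau)$ and $z=x+\ii y$, in which
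\begin{equation}\label{eq:chart}
Q_0=\{\tau=0,\ y=0\},\qquad Q_1=\{\tau=0,\ x=0\}.
\end{equation}
The positions and momenta are $(\phi,x;\tau,y)$ on $T^*Q_0$ and $(\phi,y;\tau,-x)$ on $T^*Q_1$.

The \emph{double bubble plumbing} $W=W_k$ is the completion of this neighborhood in the following case. Both spheres are the unit sphere in $\C\times\R^2$, and the position coordinates are
\begin{equation}\label{eq:tubes}
(\phi,x)\mapsto\big(\sqrt{1-|x|^2}\,e^{\ii\phi},\,x\big),\qquad
(\phi,y)\mapsto\big(\sqrt{1-|y|^2}\,e^{\ii\phi},\,R_{k\phi}\,y\big),
\end{equation}
where $R_{k\phi}$ is rotation through the angle $k\phi$. It is a Liouville manifold $(W,\theta)$ with skeleton $\Sigma=Q_0\cup Q_1$.\footnote{Take the canonical forms outside $N$, and $\theta=\tau\,d\phi+y\cdot dx-d(\chi\,x\cdot y)$ in $N$, where $\chi$ is a nondecreasing function of $|y|^2-|x|^2$ that rises from $0$ to $1$ near zero. Extend $\rho=\tau^2+|x|^2|y|^2$ by fiberwise positive quadratic forms. The Liouville field $V$ satisfies $V\rho\geq2\rho$, so a small sublevel set of $\rho$ is a Liouville domain with skeleton $\Sigma$.}
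Thus $\theta|_{Q_i}=0$, the manifold $W$ deformation retracts to $\Sigma$, and the backward Liouville flow carries every compact set into every neighborhood of $\Sigma$. The complexified volume forms of $Q_0$ and $Q_1$ agree up to sign along $Z$, so $c_1(W)=0$.

Glue the trivial circle bundles over $Q_0$ and $Q_1$ by a map $Z\to S^1$ of degree one, and pull the result back to a principal circle bundle $P\to W$. Over any Lagrangian sphere $S\subset W$ it has a section $\sigma_S$, unique up to homotopy, because $H^2(S;\Z)=H^1(S;\Z)=0$.

\subsection{Floer homology with local coefficients}\label{sec:setup}

A \emph{brane} is a pair $X=(L,\E)$, where $L\subset W$ is a Lagrangian and $\E$ is a local system on the total space $P|_L$. Let $S$ be a Lagrangian sphere, and fix a connection on $P$. Parallel transport of $\sigma_S$ maps the space of paths from $S$ to $L$ to $P|_L$, so $\E$ pulls back to this path space. We write $\HF_*(S,X)$ for Floer homology with these coefficients. When $S$ and $L$ are transverse, it is the homology of
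\[
\CF_*(S,X)=\bigoplus_{c\in S\cap L}\E_{\sigma_S(c)},
\]
where each rigid holomorphic strip, viewed as a path of paths, contributes its parallel transport map to the differential.

By exactness there are finitely many rigid strips, and the two ends of a one-dimensional moduli space are homotopic as paths of paths. Hence the usual proofs of $\partial^2=0$ and of invariance under Hamiltonian isotopies of $S$ or $L$ apply for any rank; compare \cite{Da,Ab} and \cite[Section 2]{Kr}.

The \emph{action} of a generator is $a(c)=f_L(c)-f_S(c)$, and a strip from $c$ to $c'$ has area $a(c)-a(c')>0$. If $L$ is locally the graph of $dg$ over $S$, with the induced grading, then the degree of $c$ is its Morse index for $g$.

We use two classical computations. Both match strips with gradient lines, so both hold with local coefficients.

\begin{enumerate}[(F1)]
\item (Floer \cite{Fl}.) Let $g$ be a $C^2$-small Morse--Smale function on a closed Riemannian manifold $S$. There are almost complex structures $J_t$ on $T^*S$, depending continuously on $g$, for which the strips between the zero section and the graph of $dg$ are regular and are exactly the maps $(s,t)\mapsto t\,dg(\ell(s))$, with $\ell$ a gradient line.

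\item (Po\'zniak \cite[Theorem 3.4.11]{Po}.) If $S$ and $L$ meet cleanly along a circle $Z$, then
\[
\HF_*(S,X)\cong H_{*-m}(Z;\sigma_S^*\E)
\]
for an integer $m$. If $S$ is replaced by the graph of $-\varepsilon\,dh$ for small $\varepsilon>0$, then a nondegenerate critical point of $h|_Z$ of index $n$ gives a generator of degree $m+n$.
\end{enumerate}

For two spheres as in \eqref{eq:chart}, we compute $m$ by measuring phases with the form $d(\phi+\ii\tau)\wedge dz_1\wedge dz_2$. This form is homotopic on $N$ to the global one, since both give $Z\subset Q_0$ Maslov index zero. The gradings of the spheres then become integer constants $\alpha_0,\alpha_1$ on $N$. The shift $m$ is the degree of the intersection of $\R^2$ and $\ii\R^2$ in the factor $\C^2$. For the ordered pair $(Q_i,Q_{1-i})$ it is
\begin{equation}\label{eq:shift}
m=1+\alpha_i-\alpha_{1-i}.
\end{equation}
We grade the core spheres of $W$ so that $\alpha_0=\alpha_1$.

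\subsection{Two exact sequences}\label{sec:sequences}

The unknottedness of $Z$ enters the proof only through the following lemma.

\begin{lemma}\label{lem:spheres}
There are Lagrangian spheres $S_0,S_1$ Hamiltonian isotopic to $Q_0,Q_1$, and disjoint closed $3$-balls $D_0,D_1\subset S_0\cap S_1$ with centers $p_0,p_1$, such that for $i=0,1$:
\begin{enumerate}[(i)]
\item $S_i\cap\Sigma=\{p_0,p_1\}$;
\item $f_{S_i}(p_i)>f_{S_i}(p_{1-i})$;
\item if a Lagrangian $L$ meets $D_i$ transversely at $c$, then the degree of $c$ for $(S_{1-i},L)$ is its degree for $(S_i,L)$ plus $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be the first coordinate of $\C\times\R^2$, and let $p_0,p_1\in Z$ be the points $w=1$ and $w=-1$. Put $h_0=-\operatorname{Re}w$ on $Q_0$ and $h_1=\operatorname{Re}w$ on $Q_1$. Both $h_i$ and $h_i|_Z$ have a minimum at $p_i$, a maximum at $p_{1-i}$, and no other critical point.

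Near $p_j$, center the coordinate $\phi$ at $p_j$, and read upper signs for $j=0$ and lower signs for $j=1$. By \eqref{eq:tubes}, up to constants and terms of order four,
\[
h_0=\pm\tfrac12(\phi^2+|x|^2),\qquad h_1=\mp\tfrac12(\phi^2+|y|^2).
\]
Cut off the higher order terms very close to $p_j$. This creates no critical points of $h_i$ or $h_i|_Z$.

For small $\varepsilon>0$, let $\Gamma_i\subset T^*Q_i$ be the graph of $-\varepsilon\,dh_i$. It meets the zero section at the critical points of $h_i$, and the conormal bundle of $Z$ over those of $h_i|_Z$. So $\Gamma_i$ satisfies (i). It also satisfies (ii), because its primitive agrees at $p_0$ and $p_1$ with $-\varepsilon h_i$, up to a common constant.

Near $p_j$ we have
\[
\Gamma_0=\{\tau=\mp\varepsilon\phi,\ y=\mp\varepsilon x\},\qquad
\Gamma_1=\{\tau=\pm\varepsilon\phi,\ x=\mp\varepsilon y\}.
\]
The linear map
\[
(\phi,\tau,x,y)\longmapsto(\phi\mp2\tau/\varepsilon,\ \tau,\ x/\varepsilon,\ \varepsilon y)
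\]
takes the second plane to the first. It is the time-one map of a Hamiltonian $b\tau^2+b'\,x\cdot y$ with constant coefficients, and this function vanishes on $\Sigma$. Cut off these two Hamiltonians near $p_0$ and $p_1$, and let $\Phi$ be the time-one map of their sum. The sum still vanishes on the Lagrangians $Q_0$ and $Q_1$, so its flow preserves each of them. The flow also fixes $p_0$ and $p_1$.

Set $S_0=\Gamma_0$ and $S_1=\Phi(\Gamma_1)$. These spheres satisfy (i) and share small balls $D_j$ around $p_j$. They satisfy (ii) because $\Phi^*\theta-\theta$ has a primitive that is constant on $Q_1$.

On $D_j$ the gradings of $S_0$ and $S_1$ differ by a constant, so it suffices to check (iii) for $L=Q_0$ and $c=p_j$. For $(S_0,Q_0)$, the points $p_0,p_1$ have degrees $0,3$, their Morse indices for $h_0$. For $(\Gamma_1,Q_0)$ they have degrees $2,1$, by (F2) and \eqref{eq:shift}. The flow preserves $Q_0$, so they also have degrees $2,1$ for $(S_1,Q_0)$.
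\end{proof}

\begin{proposition}\label{prop:sequences}
For every brane $X$ there are graded vector spaces $A^0_*$ and $A^1_*$, each nonzero in only finitely many degrees, with long exact sequences
\[
\cdots\to A^i_n\to\HF_n(Q_i,X)\to A^{1-i}_{n-2}\to A^i_{n-1}\to\HF_{n-1}(Q_i,X)\to\cdots\qquad(i=0,1).
\]
\end{proposition}

\begin{proof}
We compute $\HF_*(Q_i,X)$ using $S_i$, choosing the sections $\sigma_{S_0}$ and $\sigma_{S_1}$ to agree on $D_0\cup D_1$. Fix a compatible almost complex structure $J$, convex at infinity. By (i), the set $C=\partial D_0\cup\partial D_1$ has an open neighborhood $U$ whose closure is compact and disjoint from $\Sigma$. The monotonicity lemma \cite[Proposition 4.7.2]{Si} gives $\hbar>0$ with the following property: a nonconstant $J$-holomorphic curve that is proper in $U$, has boundary on $S_0$ or on $S_1$, and passes through $C$ has area at least $\hbar$. Choose $\delta>0$ so that $2\delta$ is smaller than $\hbar$ and than both differences in (ii). These choices do not depend on $X=(L,\E)$.

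The backward Liouville flow moves $L$ through exact Lagrangians, hence by a Hamiltonian isotopy. It pushes $L$ towards $\Sigma$ and scales $f_L$ towards zero. By (i), after flowing for a long time and perturbing slightly, we may assume that:
\begin{itemize}
\item $L$ misses $\overline U$, and meets each $S_i$ transversely and only inside $D_0\cup D_1$;
\item each generator of $\CF_*(S_i,X)$ in $D_j$ has action within $\delta$ of $-f_{S_i}(p_j)$.
\end{itemize}
Choose one family $J_t$ that is regular for both pairs $(S_i,L)$ and equals $J$ on $U$. This is possible because the ends of every strip lie outside $\overline U$.

The differential lowers action. So by (ii) the generators in $D_i$ span a subcomplex of $\CF_*(S_i,X)$, and the quotient is spanned by the generators in $D_{1-i}$. Let $A^i_*$ be the homology of the subcomplex. It occupies finitely many degrees because $L\cap D_i$ is finite.

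A strip joining two generators in the same ball $D_j$ has area less than $\hbar$. Its boundary on $S_i$ therefore avoids $C$ and stays in $D_j\subset S_0\cap S_1$. Hence these strips, and their contributions to the differential, are the same for $S_0$ and for $S_1$. By (iii), the quotient complex of $\CF_*(S_i,X)$ is thus the subcomplex of $\CF_*(S_{1-i},X)$ with degrees raised by $2$. The long exact sequence of a subcomplex gives the result.
\end{proof}

\begin{corollary}\label{cor:vanishing}
Suppose that $\HF_*(Q_0,X)$ is supported in degrees $[0,3]$ and $\HF_*(Q_1,X)$ in degrees $[0,2]$. Then $\HF_1(Q_0,X)=0$.
\end{corollary}

\begin{proof}
The connecting map $A^{1-i}_n\to A^i_{n+1}$ is injective if $\HF_{n+2}(Q_i,X)=0$, and surjective if $\HF_{n+1}(Q_i,X)=0$. So we have
\[
A^0_1\hookrightarrow A^1_2\hookrightarrow A^0_3\hookrightarrow\cdots
\qquad\text{and}\qquad
\cdots\twoheadrightarrow A^1_{-3}\twoheadrightarrow A^0_{-2}\twoheadrightarrow A^1_{-1}.
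\]
The distant terms of both chains vanish, so $A^0_1=A^1_{-1}=0$. Now use the exactness of $A^0_1\to\HF_1(Q_0,X)\to A^1_{-1}$.
\end{proof}

\section{Unknottedness of the new intersection}\label{sec:unknot}

Let $Q_0'$, $Q_1'$ and $Z'$ be as in Theorem~\ref{thm:main}. Proposition~\ref{prop:sequences} is symmetric in the two indices, so it is enough to prove that $Z'$ is unknotted in $Q_0'$. From now on $N$ is a chart \eqref{eq:chart} around $Z'$, and $\sigma_i=\sigma_{Q_i'}$.

\subsection{Floer homology of the surgery}

Let $\alpha_0',\alpha_1'$ be the gradings of $Q_0',Q_1'$ on $N$, and let $e$ be the degree of $\sigma_0/\sigma_1\colon Z'\to S^1$.

\begin{lemma}\label{lem:numbers}
We have $\alpha_0'=\alpha_1'$ and $e=\pm1$.
\end{lemma}

\begin{proof}
Let $\E$ be the local system on $P|_{Q_1'}\cong S^3\times S^1$ with fiber $\F[t^{\pm1}]$ and monodromy $t$. By (F2) and \eqref{eq:shift}, the lowest nonzero group of $\HF_*(Q_0',(Q_1',\E))$ is $\F[t^{\pm1}]/(t^e-1)$, in degree $1+\alpha_0'-\alpha_1'$. For the core spheres, the same formula gives a one-dimensional group in degree $1$. The two agree by Hamiltonian invariance.
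\end{proof}

Round the corner of $\R_{\geq0}\cup\ii\R_{\geq0}\subset\C$ by a small convex arc in the open first quadrant, and call the resulting curve $\gamma$. The \emph{Lagrangian surgery} $K$ is obtained from $Q_0'\cup Q_1'$ by replacing the part in $N$ with
\[
\{\tau=0,\ z=\gamma(s)v\ :\ v\in\R^2,\ |v|=1\};
\]
see \cite[Section 2.2]{SW}. The intersection $E_i=K\cap Q_i'$ is the exterior of the knot $Z'\subset Q_i'$. The rest of $K$ is a neck $T^2\times(0,1)$, which joins $\partial E_0$ to $\partial E_1$ and matches their meridians $\{\phi=\mathrm{const}\}$.

The Lagrangian $K$ is exact, since $H_1(K)$ is generated by loops in $E_0$ and $E_1$. Its phase on the neck is $\frac1\pi\arg(\gamma\gamma')$. The net change of this phase is zero, because $\gamma$ and $\gamma'$ make quarter turns in opposite directions. As $\alpha_0'=\alpha_1'$, we can grade $K$ so that it agrees with $Q_i'$ on $E_i$ for both $i$.

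\begin{lemma}\label{lem:surgery}
For every brane $X=(K,\E)$,
\[
\HF_*(Q_0',X)\cong H_*(E_0,\partial E_0;\sigma_0^*\E),\qquad
\HF_*(Q_1',X)\cong H_*(E_1;\sigma_1^*\E).
\]
\end{lemma}

\begin{proof}
Enlarge $E_i$ by a thin collar to $E_i^+\subset Q_i'$. Near $E_i$, the Lagrangian $K$ is the graph of $dg_i$ for a function $g_i$ on $E_i^+$ that vanishes on $E_i$. On the collars, $dg_0=y\cdot dx$ and $dg_1=-x\cdot dy$, where $y$ is a positive multiple of $x$. So as one leaves $E_i$ towards $Z'$, the function $g_0$ strictly decreases and $g_1$ strictly increases.

Perturb $g_i$ slightly in the interior of $E_i^+$ to a Morse--Smale function $g$, and move $K$ accordingly. The field $-\nabla g$ points out of $E_i^+$ for $i=0$, and into it for $i=1$. Hence the Morse complex of $g$ computes the right-hand side of the asserted isomorphism. It has the same generators and degrees as the Floer complex.

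It remains to compare the differentials. Since $g_i$ vanishes to infinite order on $\partial E_i$, we may take the collar so thin that $g_i$ extends to a $C^2$-small function on $Q_i'$. Use the almost complex structures of (F1) near $Q_i'$. As $g\to g_i$, all actions tend to a common value, so the areas of all strips tend to zero. By Gromov compactness, the strips eventually lie in any prescribed neighborhood of $Q_i'\cap K=E_i$. There the perturbed $K$ is the graph of $dg$, and (F1) identifies the strips with the gradient lines of $g$ in $E_i^+$.
\end{proof}

\subsection{Two covers of the knot exterior}

\begin{proposition}\label{prop:covers}
\begin{enumerate}[(a)]
\item The groups $\pi_1(\partial E_0)$ and $\pi_1(E_0)$ have the same image in $\pi_1(K)$.
\item The infinite cyclic cover $\widetilde E_0$ of $E_0$ satisfies $H_1(\widetilde E_0,\partial\widetilde E_0;\F)=0$.
\end{enumerate}
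\end{proposition}

\begin{proof}
The exterior $E_1$ is homotopy equivalent to a $2$-complex. So by Lemma~\ref{lem:surgery} and Hamiltonian invariance, every brane $(K,\E)$ satisfies the hypotheses of Corollary~\ref{cor:vanishing}. Therefore $H_1(E_0,\partial E_0;\sigma_0^*\E)=0$.

Given a homomorphism $\pi_1(P|_K)\to G$, take $\E=\F[G]$. We obtain
\begin{equation}\label{eq:cover}
H_1(\widehat E,\partial\widehat E;\F)=0,
\end{equation}
where $\widehat E\to E_0$ is the possibly disconnected $G$-cover induced by $\sigma_0\colon E_0\to P|_K$.

(a) Take $G=\pi_1(K)$, and let $G_\partial\subset G_0\subset G$ be the two images. By \eqref{eq:cover}, the map $H_0(\partial\widehat E)\to H_0(\widehat E)$ is injective. This map is the projection $\F[G/G_\partial]\to\F[G/G_0]$, so $G_\partial=G_0$.

(b) Take $G=H_1(P|_K;\Z)$. It suffices to show that $\sigma_0$ induces an isomorphism $H_1(E_0;\Z)\to G$. The group $H_1(P|_{E_i};\Z)$ is free on the fiber class $\nu$ and the lift $\mu_i$ of the meridian by $\sigma_i$. Trivialize $P$ over $N$. Each $\sigma_i$ then has degree zero on the meridian, which bounds a disk in $Q_i'\cap N$. On the longitude $\{v=\mathrm{const}\}$, the degrees of $\sigma_0$ and $\sigma_1$ differ by $e$. Let this longitude be $n_i$ times the meridian in $H_1(E_i;\Z)$. By Mayer--Vietoris, $G$ is the abelian group with generators $\mu_0,\mu_1,\nu$ and relations
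\[
\mu_0=\mu_1,\qquad n_0\mu_0=n_1\mu_1+e\nu.
\]
Since $e=\pm1$, it is infinite cyclic and generated by $\mu_0$.
\end{proof}

\subsection{Proof of the main result}

We need one known fact about Dehn surgery.

\begin{theorem}[Perelman, Gabai, Ni]\label{thm:fibered}
If an integral surgery on a knot in $S^3$ has cyclic fundamental group, then the knot is fibered.
\end{theorem}

This combines three results. By Perelman's work, a closed orientable $3$-manifold with cyclic fundamental group is $S^1\times S^2$, $S^3$ or a lens space \cite[Theorem 0.1]{MT}. Only the unknot has an $S^1\times S^2$ surgery \cite[Corollary 8.3]{Ga}. The remaining manifolds are L-spaces, and a knot with an integral L-space surgery is fibered \cite[Corollary 1.3]{Ni}; this last result builds on work of Ozsv\'ath--Szab\'o and Ghiggini.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $Z'$ is knotted in $Q_0'$.

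If it is also knotted in $Q_1'$, then both boundary tori are $\pi_1$-injective by the loop theorem. So $\pi_1(E_0)$ injects into $\pi_1(K)=\pi_1(E_0)*_{\Z^2}\pi_1(E_1)$. Proposition~\ref{prop:covers}(a) now gives $\pi_1(E_0)\cong\Z^2$, contradicting $H_1(E_0;\Z)\cong\Z$.

Hence $E_1$ is a solid torus. Since the neck matches the meridians of the two knots, $K$ is an integral surgery on $Z'\subset Q_0'$. By Proposition~\ref{prop:covers}(a) and van Kampen's theorem, $\pi_1(K)$ is a quotient of $\pi_1(E_1)\cong\Z$. So $Z'\subset Q_0'$ is fibered, by Theorem~\ref{thm:fibered}.

Let $F$ be the fiber. Then $\widetilde E_0\cong F\times\R$, and Proposition~\ref{prop:covers}(b) gives $H_1(F,\partial F;\F)=0$. Thus $F$ is a disk and $Z'$ is unknotted in $Q_0'$, a contradiction.
\end{proof}

\begin{remark}
Part (a) of Proposition~\ref{prop:covers} would not suffice, because nontrivial knots can have lens space surgeries. An example is $+5$ surgery on the right-handed trefoil \cite{Mo}. At the corresponding step, \cite{AL} appeals to \cite[Theorem 1.1]{KMOS}. That theorem requires an orientation-preserving diffeomorphism with the same surgery on the unknot, which is more than knowing that $K$ is a lens space. Here such knots are excluded by part (b), and this is the only purpose of the bundle $P$.
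\end{remark}

We close with a comparison of the two proofs. Asplund and Li compute the wrapped Fukaya category of $W_k$, identify it with modules over a Ginzburg dg algebra, and deduce a cyclic quasi-dilation in $S^1$-equivariant symplectic cohomology. They then examine the possible prime summands of $K$ one type at a time, using units in group rings. That route also leads to results on mirror symmetry and on arbitrary exact Lagrangians, which we do not address. For Theorem~\ref{thm:main}, all of these steps are replaced by Proposition~\ref{prop:sequences} and its application to $K$, which count only strips and are the same for every $k$. Both proofs end with deep results of $3$-manifold topology; ours are confined to Theorem~\ref{thm:fibered}.

\end{document}
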